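\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ld}{\underline{d}_\mu}
\newcommand{\dimh}{\dim_{\mathrm H}}
\newcommand{\udimh}{\operatorname{\overline{dim}_H}}
\newcommand{\dimf}{\dim_{\mathrm F}}
\newcommand{\dimfc}{\dim_{\mathrm{FC}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\title{Fourier spectrum of random limsup sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

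\begin{document}

\begin{abstract}
Consider balls of radii $n^{-\alpha}$ in $\R^d$ whose centres are independent
with an arbitrary common law $\mu$. We give an exact variational formula for
the almost sure Fourier spectrum of their limsup set, and in particular for
its Fourier dimension. The Hausdorff dimension, which is the spectrum at
$\theta=1$, is known to equal $1/\alpha$ when $1/\alpha\le\udimh\mu$. We deduce
that the spectrum at $\theta$ equals $1/\alpha$ whenever
$1/\alpha\le\theta\udimh\mu$, and that for smaller $\theta$ it is bounded below
by a rescaled copy of the spectrum of $\mu$. Both statements are sharp.
\end{abstract}

\maketitle

\section{Introduction}

Draw points $\omega_1,\omega_2,\ldots$ independently from a probability
measure $\mu$, and let $E_\alpha$ be the set of points that are within distance
$n^{-\alpha}$ of $\omega_n$ for infinitely many $n$. For the uniform
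distribution on the circle and $\alpha>1$, A.-H.~Fan and J.~Wu \cite{FW} found
that $\dimh E_\alpha=1/\alpha$ almost surely. General radii were treated by
A.~Durand \cite{Du}, and Gibbs measures by S.~Seuret \cite{Se}.

F.~Ekstr\"om and T.~Persson \cite{EP} took up the problem for an arbitrary
measure on $\R^d$. Their main theorem says that if $1/\alpha<\udimh\mu$, then
almost surely $\dimh E_\alpha\ge1/\alpha-\delta$, where $\delta$ measures the
gap between the upper and lower local dimensions of $\mu$. They also proposed a
formula for all $\alpha$. For compactly supported $\mu$, E.~J\"arvenp\"a\"a,
M.~J\"arvenp\"a\"a, M.~Myllyoja and \"O.~Stenflo \cite{JJMS} removed the term
$\delta$. Then E.~J\"arvenp\"a\"a, Myllyoja and Seuret \cite{JMS} showed that
the proposed formula is always a lower bound, but not always the true value.

Since $\dimh E_\alpha\le1/\alpha$, the value $1/\alpha$ cannot be raised. One
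can ask instead whether it is attained by a smaller notion of dimension. A lower
bound for the Hausdorff dimension amounts to a measure on $E_\alpha$ whose
Fourier transform decays in an $L^2$-average sense. Replacing $L^2$ by
$L^{2/\theta}$ gives the Fourier spectrum of J.~M.~Fraser \cite{Fr}, which
increases from the Fourier dimension at $\theta=0$ to the Hausdorff dimension
at $\theta=1$. Sets for which these two agree are called Salem sets.
R.~Kaufman \cite{Kau} proved that the well approximable numbers form a Salem
set, and Y.~Chen, X.~Fu, Z.~Lin and Y.~Qiu \cite{CFLQ} proved this for the set
left \emph{uncovered} by uniformly distributed arcs. We know of no earlier
result on the Fourier dimension of $E_\alpha$ for singular $\mu$.

In this paper the Fourier spectrum of $E_\alpha$ is determined for every
$\mu$, $\alpha$ and $\theta$. Under the hypothesis of Ekstr\"om and Persson,
and with no assumption on the Fourier transform of $\mu$, it equals $1/\alpha$
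on a whole interval of values of $\theta$. The lower bounds of \cite{EP},
\cite{JJMS} and \cite{JMS} just described are recovered at $\theta=1$, and
none of them is used in the proofs.

\section{Results}

Throughout, $\mu$ is a Borel probability measure on $\R^d$, the space
$\Omega=(\R^d)^\N$ carries the measure $\PP_\mu=\mu^\N$, and for $\alpha>0$,
\[
E_\alpha(\omega)=\limsup_n\overline B(\omega_n,n^{-\alpha}).
\]
We write $\ld(x)=\liminf_{r\to0}\log\mu(B(x,r))/\log r$, and $\udimh\mu$ is
the $\mu$-essential supremum of $\ld$.

Put $\br\xi=1+|\xi|$. For a function $F$ on $\R^d$ and $2\le p<\infty$, let
\[
\|F\|_{p,t}=\Big(\int|F(\xi)|^p\br\xi^{tp/2-d}\dd\xi\Big)^{1/p},
\qquad
\|F\|_{\infty,t}=\sup_\xi|F(\xi)|\br\xi^{t/2}.
\]
The \emph{Fourier spectrum} of a finite measure $\nu$, truncated at $d$, is
\[
\dimf^\theta\nu=\sup\{t\in(0,d);\ \|\hat\nu\|_{2/\theta,t}<\infty\},
\qquad 0\le\theta\le1,
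\]
where $\hat\nu(\xi)=\int e^{-2\pi i\xi\cdot x}\dd\nu(x)$, $2/0=\infty$ and
$\sup\emptyset=0$. For a Borel set $A$ there are two conventions, and both
will be treated. Let $\dimf^\theta A$ be the supremum of $\dimf^\theta\nu$ over
non-zero $\nu$ that are \emph{concentrated on} $A$, meaning that
$\nu(\R^d\setminus A)=0$, as in \cite{EPS}. Let $\dimfc^\theta A$ be the
supremum over non-zero $\nu$ with $\supp\nu\subset A$, as in \cite{Fr}. Both
equal $\dimh A$ when $\theta=1$.

It is part of Theorem~\ref{exact} below that $\dimf^\theta E_\alpha$ is almost
surely constant. Denote its value by $f_\mu^\theta(\alpha)$.

\begin{theorem}\label{main}
Let $u=\udimh\mu$, assume that $1/\alpha\le u$ and put $\tau=1/(\alpha u)$.
\begin{enumerate}[label=\roman*)]
\item For every $\theta\in[\tau,1]$,
\[
f_\mu^\theta(\alpha)=1/\alpha.
\]
\item For every $\theta\in[0,1]$ and every non-zero measure $\nu\le\mu$,
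\[
f_\mu^{\tau\theta}(\alpha)\ge\tau\dimf^\theta\nu.
\]
\end{enumerate}
Part i) holds for $\dimfc$ as well, and so does part ii) if $\ld\le u$ on
$\supp\nu$.
\end{theorem}

In particular, if $\dimf^0\mu=\udimh\mu\ge1/\alpha$, then $E_\alpha$ is almost
surely a Salem set. This applies for instance to the uniform distribution on a
sphere when $1/\alpha\le d-1$.

The exact formula requires some notation. Let $\D_k$ be the family of half-open
dyadic cubes of side $2^{-k}$, said to be of \emph{generation} $k$, and let
$\D=\bigcup_{k\ge0}\D_k$. For a cube $Q$ of side $\ell(Q)$, let $cQ$ be the
closed concentric cube of side $c\ell(Q)$. With $Q_0=[0,1)^d$, fix a smooth
function $\varphi\colon\R^d\to[0,1]$ that is supported in $3Q_0$ and equals $1$
on a neighbourhood of $2Q_0$. Let $\varphi_Q$ be the copy of $\varphi$ obtained
by the translation and dilation that take $Q_0$ to $Q$. The number
\[
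w_Q=\mu(3Q)\,\ell(Q)^{-1/\alpha}
\]
is roughly the expected number of balls of the size of $Q$ that fall near $Q$.
Given positive weights $v=(v_Q)$ and complex numbers $a=(a_Q)$, put
\[
N_{v,p}(a)=\Big(\sum_Qv_Q\Big|\frac{a_Q}{v_Q}\Big|^2\Big)^{1/2}
+\Big(\sum_Qv_Q\Big|\frac{a_Q}{v_Q}\Big|^p\Big)^{1/p},
\]
where the last term means $\sup_Q|a_Q|/v_Q$ if $p=\infty$.

Let $\nu$ be a non-zero finite measure and let
$\M\subset\{Q\in\D;\ w_Q>0\}$. The pair $(\nu,\M)$ is \emph{admissible} if
$\nu$-a.e.\ point lies in $2Q$ for infinitely many $Q\in\M$, and
\emph{strongly admissible} if every point of $\supp\nu$ does. Define
\[
\Phi^p_{\nu,\M}(\xi)=|\hat\nu(\xi)|
+N_{w,p}\Big(\big(\widehat{\varphi_Q\nu}(\xi)\big)_{Q\in\M}\Big).
\]

\begin{theorem}\label{exact}
Let $\alpha>0$, $\theta\in[0,1]$ and $p=2/\theta$. Then almost surely
\[
\dimf^\theta E_\alpha=\sup\big\{t\in(0,d);\
\|\Phi^p_{\nu,\M}\|_{p,t}<\infty\text{ for some admissible }(\nu,\M)\big\}.
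\]
The same formula with strongly admissible pairs gives $\dimfc^\theta E_\alpha$.
\end{theorem}

Thus the Fourier dimension of $E_\alpha$ is the supremum of those $t<d$ for
which some admissible pair satisfies
\[
|\hat\nu(\xi)|^2+\sum_{Q\in\M}\frac{|\widehat{\varphi_Q\nu}(\xi)|^2}{w_Q}
+\sup_{Q\in\M}\frac{|\widehat{\varphi_Q\nu}(\xi)|^2}{w_Q^2}\le C\br\xi^{-t}.
\]
The measure $\nu$ may be singular with respect to $\mu$. This freedom gives
the next result, which for $\theta=1$ is the lower bound of \cite{JMS}.

\begin{corollary}\label{hull}
Let $F_\mu^\theta(s)=\dimf^\theta\{x;\ \ld(x)\le s\}$. For all $\alpha>0$ and
$\theta\in[0,1]$,
\[
f_\mu^\theta(\alpha)\ge\frac1\alpha+\sup_{s\ge1/\alpha}\big(F_\mu^\theta(s)-s\big).
\]
\end{corollary}

Sections~\ref{sec:fourier}--\ref{sec:perc} contain the tools for
Theorem~\ref{exact}, which is proved in Section~\ref{sec:exact}.
Theorem~\ref{main} and Corollary~\ref{hull} are derived from it in
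Section~\ref{sec:main}.

\subsection{An example}
Neither part of Theorem~\ref{main} can be improved in general.

\begin{example}\label{example}
Let $0\le s<u\le1$. There is a probability measure $\mu$ on $\R$, with local
dimension $u$ at every point of its support, such that
\[
\dimf^\theta\mu=s+\theta(u-s)
\quad\text{and}\quad
f_\mu^\theta(\alpha)=\min\Big(\frac1\alpha,\ \frac{s}{\alpha u}+\theta(u-s)\Big)
\]
for all $\theta\in[0,1]$ and $1/\alpha\le u$. It is constructed in
Section~\ref{sec:example}.
\end{example}

Here $f_\mu^\theta(\alpha)<1/\alpha$ for every $\theta<\tau$, and part ii) with
$\nu=\mu$ is an equality for all $\theta$ and $\alpha$. Varying $s$ shows that
the local dimensions of $\mu$ do not determine the Fourier spectrum of
$E_\alpha$. The example also shows that the Fourier dimension of $E_\alpha$ can
be smaller than both $\dimh E_\alpha$ and the Fourier dimension of $\mu$.

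\subsection{Some conventions, definitions and facts}
Measures are finite Borel measures, and $C$ denotes constants that may change
from line to line. The limsup of a family of sets consists of the points that
lie in infinitely many of them.

For $0<t<d$, the energy $I_t(\nu)=\iint|x-y|^{-t}\dd\nu(x)\dd\nu(y)$ is finite
if and only if $\|\hat\nu\|_{2,t}$ is finite \cite[Chapter~3]{Ma}. By H\"older's
inequality,
\begin{equation}\label{mono}
\|F\|_{q,t}\le C\|F\|_{p,s}\quad(q\le p,\ t<s),
\qquad\text{and}\qquad N_{v,q}\le2N_{v,\infty}\quad(q\ge2).
\end{equation}
In particular, the Fourier spectrum is non-decreasing in $\theta$.

Let $2\le q<\infty$. Burkholder's inequality \cite{Bu} states that complex
martingale differences $X_i$ satisfy
$\E|\sum X_i|^q\le C_q\E(\sum|X_i|^2)^{q/2}$. Rosenthal's inequality \cite{Ro}
states that independent complex random variables $X_i$ satisfy
\[
\E\Big|\sum(X_i-\E X_i)\Big|^q\le
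C_q\Big(\sum\E|X_i|^2\Big)^{q/2}+C_q\sum\E|X_i|^q.
\]

If $B$ is a Borel subset of a product $X\times Y$ of Polish spaces, then its
projection to $X$ is analytic and hence universally measurable. By the
Jankov--von Neumann theorem, there is a universally measurable map from this
projection to $Y$ whose graph lies in $B$. See
\cite[Theorems~18.1 and~21.10]{Ke}.

\section{Lemmas about the Fourier transform}\label{sec:fourier}

For $k\ge0$, let
\[
K_k(\xi)=2^{-kd}(1+2^{-k}|\xi|)^{-2d}
\qquad\text{and}\qquad
T_kF=(K_k*|F|^2)^{1/2}.
\]
The integral of $K_k$ does not depend on $k$, so $K_k*|F|\le CT_kF$.

\begin{lemma}\label{schur}
Let $2\le p\le\infty$ and $0<t\le s<d$. Then for all $k$ and $F$,
\[
\|T_kF\|_{p,t}+\|T_kF\|_{\infty,t-2d/p}\le C2^{-k(s-t)/2}\|F\|_{p,s}.
\]
\end{lemma}

\begin{proof}
For $0<a<d$,
\[
\int K_k(\xi-\eta)|\eta|^{-a}\dd\eta\le C(2^k+|\xi|)^{-a}.
\]
Indeed, by scaling one may take $k=0$. The integral is then bounded, and for
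$|\xi|>1$ the estimate follows by splitting it at $|\eta|=|\xi|/2$.

Let $\mathrm d\mathfrak m=\br\xi^{-d}\dd\xi$ and
$\kappa(\xi,\eta)=\br\xi^tK_k(\xi-\eta)\br\eta^{d-s}$, so that
\[
\br\xi^tT_kF(\xi)^2=\int\kappa(\xi,\eta)\br\eta^s|F(\eta)|^2\dd\mathfrak m(\eta).
\]
The estimate above, with $a=s$ and with $a=d-t$, shows that the
$\mathfrak m$-integral of $\kappa$ in either variable is at most
$C2^{-k(s-t)}$. By Schur's test, this bounds the norm of the integral operator
on $L^{p/2}(\mathfrak m)$, which gives the estimate of the first term.

If $|\xi'-\xi|\le1$ then $T_kF(\xi')\ge2^{-d}T_kF(\xi)$. Integrating over such
$\xi'$ shows that the second term is at most a constant times the first.
\end{proof}

If $\lambda$ has compact support, then $\lambda=g\lambda$ for some
$g\in C_c^\infty$, and so
$|\hat\lambda|\le|\hat g|*|\hat\lambda|\le CT_0\hat\lambda$. For such
$\lambda$ the lemma gives the known implication (see \cite{CFO})
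\begin{equation}\label{sup}
\|\hat\lambda\|_{q,t}<\infty\quad\Longrightarrow\quad
\|\hat\lambda\|_{\infty,t-2d/q}<\infty\qquad(0<t<d).
\end{equation}

A smooth function $g$ is \emph{$A$-adapted} to $Q\in\D_k$ if it is supported
in $9Q$ and $|\partial^bg|\le A2^{k|b|}$ for all multi-indices with $|b|\le2d$.
The second inequality below is the Carleson--C\'ordoba square function estimate
for congruent cubes \cite{Co}, with space and frequency interchanged.

\begin{lemma}\label{square}
Let $\lambda$ be a measure, and let $g_Q$ be $A$-adapted to $Q$ for each
$Q\in\D_k$. Then, with $C$ depending only on $d$,
\[
|\widehat{g_Q\lambda}|\le CA\,K_k*|\hat\lambda|
\qquad\text{and}\qquad
\Big(\sum_{Q\in\D_k}|\widehat{g_Q\lambda}|^2\Big)^{1/2}\le CA\,T_k\hat\lambda.
\]
\end{lemma}

\begin{proof}
Integration by parts gives $|\hat g_Q|\le CAK_k$, and hence the first
inequality. For the second, let $g=\sum c_Qg_Q$ be a finite sum with
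$\sum|c_Q|^2=1$. By Plancherel's theorem and the bounded overlap of the cubes
$9Q$,
\[
\int\frac{|\hat g|^2}{K_k}\le
C2^{kd}\sum_{|b|\le d}2^{-2k|b|}\int|\partial^bg|^2\le CA^2.
\]
The Cauchy--Schwarz inequality now gives
\[
\Big|\sum c_Q\widehat{g_Q\lambda}(\xi)\Big|=|\hat g*\hat\lambda(\xi)|
\le CA\,T_k\hat\lambda(\xi),
\]
and it remains to take the supremum over $(c_Q)$.
\end{proof}

Put $S_k\lambda=(\sum_{Q\in\D_k}|\widehat{\varphi_Q\lambda}|^2)^{1/2}$.
Together, the two lemmas give
\begin{equation}\label{Sk}
\|S_k\lambda\|_{p,t}\le C2^{-k(s-t)/2}\|\hat\lambda\|_{p,s}
\qquad(0<t\le s<d).
\end{equation}

\begin{lemma}\label{product}
Let $\mathcal F\subset\D_0\cup\dots\cup\D_k$ and $A\ge1$. For $Q\in\mathcal F$,
suppose that $0\le h_Q\le A$ and that $1-h_Q$ is $B$-adapted to $Q$. Then
\[
\Big|\partial^b\prod_{Q\in\mathcal F}h_Q\Big|\le CA^{10^d(k+1)}2^{k|b|}
\qquad(|b|\le2d),
\]
where $C$ depends only on $B$ and $d$.
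\end{lemma}

\begin{proof}
A point lies in at most $10^d$ cubes $9Q$ of each generation. Hence any product
of some of the $h_Q$ is at most $A^{10^d(k+1)}$, and for $0<|b'|\le2d$,
\[
\sum_Q|\partial^{b'}h_Q|\le10^dB\sum_{l\le k}2^{l|b'|}\le C2^{k|b'|}.
\]
Apply Leibniz' rule, and group the terms according to which of the $|b|$
derivatives fall on a common factor. The number of groups depends only on $b$,
and by the two estimates each group satisfies the stated bound.
\end{proof}

\section{Random trees}\label{sec:tree}

The next lemma moves a measure to a random limsup set with an arbitrarily small
loss of decay. Repeated multiplication by smooth densities that hardly change
the Fourier transform goes back to Kaufman \cite{Kau}. Here the scale at which
this is done depends on the point, so the construction is indexed by a tree.

Let $\psi\colon\R^d\to[0,1]$ be smooth and supported in $3Q_0$, and define
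$\psi_Q$ in the same way as $\varphi_Q$. Let $\M\subset\D$. For each $Q\in\M$,
let $v_Q>0$ and let $Y_Q$ be a bounded non-negative random variable of mean
$1$. Assume that for every $q\in[2,\infty)$ there is a constant $C_q$ such that
\begin{equation}\label{moment}
\Big(\E\Big|\sum_{Q\in\M\cap\D_k}(Y_Q-1)a_Q\Big|^q\Big)^{1/q}\le C_qN_{v,q}(a)
\end{equation}
for all $k$ and all finitely supported $a$. Put
\[
U=\limsup_{Q\in\M}\,\inte\{\psi_Q=1\},
\qquad
V=\limsup_{Q\in\M,\ Y_Q>0}\supp\psi_Q.
\]

\begin{lemma}\label{tree}
Let $2\le p\le\infty$ and $0<t<s<d$. Let $\nu$ be a non-zero measure
concentrated on $U$, and assume that the function
\[
\Phi=|\hat\nu|+N_{v,p}\big((\widehat{\psi_Q\nu})_{Q\in\M}\big)
\]
satisfies $\|\Phi\|_{p,s}<\infty$. Then almost surely there is a non-zero,
compactly supported measure $\lambda$ concentrated on $V$ with
$\|\hat\lambda\|_{p,t}<\infty$. If $\supp\nu\subset U$, then $\lambda$ can be
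chosen with $\supp\lambda\subset V$.
\end{lemma}

\begin{proof}
If $p=\infty$, choose $t<t'<s'<s$ and a finite $q\ge2$ with $t'-2d/q\ge t$. By
\eqref{mono} and \eqref{sup}, the statement follows from the one for
$(q,t',s')$. So assume that $p<\infty$.

\emph{One step.} Let $g\in C_c^\infty$ be non-negative with $g\nu\ne0$, and let
$m\in\N$. List the cubes $Q\in\M$ of generation at least $m$ for which $3Q$
meets $\supp g$ as $Q_1,Q_2,\ldots$, in order of non-decreasing generation. Put
\[
g_i=g\,\psi_{Q_i}\prod_{j<i}(1-\psi_{Q_j}).
\]
The sum of these functions telescopes, and $\sum_ig_i=g$ on $U$. Since
$\E Y_Q=1$, the measure $\sum_iY_{Q_i}g_i\nu$ is almost surely finite, and then
\[
\Delta:=\sum_iY_{Q_i}g_i\nu-g\nu=\sum_{k\ge m}\Delta^k,
\qquad
\Delta^k=\sum_{Q_i\in\D_k}(Y_{Q_i}-1)g_i\nu,
\]
with convergence in total variation.

We have $g_i=h_i\psi_{Q_i}$, where
$h_i=g\,\varphi_{3Q_i}\prod_{j<i}(1-\psi_{Q_j})$. By Lemma~\ref{product} with
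$A=1$, the function $h_i$ is $C_g$-adapted to $Q_i$, where $C_g$ does not
depend on $i$ or $m$. Lemma~\ref{square}, applied to the measure
$\psi_{Q_i}\nu$, gives
\[
|\widehat{g_i\nu}|\le C_gK_k*|\widehat{\psi_{Q_i}\nu}|\qquad(Q_i\in\D_k).
\]
By \eqref{moment} and Minkowski's integral inequality for the norm $N_{v,p}$,
\[
\big(\E|\widehat{\Delta^k}(\xi)|^p\big)^{1/p}
\le C_gK_k*\Phi(\xi)\le C_gT_k\Phi(\xi)
\]
for every $\xi$. Using both bounds in Lemma~\ref{schur} and summing over $k$,
we get
\begin{equation}\label{step}
\E\big(\|\hat\Delta\|_{p,t}+|\hat\Delta(0)|\big)
\le C_g2^{-m(s-t)/2}\|\Phi\|_{p,s}.
\end{equation}

\emph{The tree.} Let $\varepsilon\in(0,1)$, and choose positive numbers
$\varepsilon_{\mathbf i}$, indexed by the finite words over $\N$, with sum
$\varepsilon$. At the root, take $W_\emptyset=1$ and a non-negative
$g_\emptyset\in C_c^\infty$ with $\int g_\emptyset\dd\nu=1$. Suppose that a
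function $g_{\mathbf i}$ and a bounded random variable $W_{\mathbf i}\ge0$ have
been defined. Apply the step above to $g=g_{\mathbf i}$, and call the resulting
signed measure $\Delta_{\mathbf i}$. By \eqref{step}, we can choose
$m>|\mathbf i|$ so large that
\[
\E\Big(W_{\mathbf i}\big(\|\hat\Delta_{\mathbf i}\|_{p,t}
+|\hat\Delta_{\mathbf i}(0)|\big)\Big)\le\varepsilon_{\mathbf i}.
\]
The children of $\mathbf i$ are the words $\mathbf ii$ with $g_i\nu\ne0$, and
for these we set $g_{\mathbf ii}=g_i$ and
$W_{\mathbf ii}=W_{\mathbf i}Y_{Q_i}$. The tree and the functions
$g_{\mathbf i}$ are deterministic.

With probability at least $1-\varepsilon$,
\begin{equation}\label{small}
\sum_{\mathbf i}W_{\mathbf i}\big(\|\hat\Delta_{\mathbf i}\|_{p,t}
+|\hat\Delta_{\mathbf i}(0)|\big)<1.
\end{equation}
As $\varepsilon$ is arbitrary, it suffices to construct $\lambda$ when this
holds. The measures $\nu_n=\sum_{|\mathbf i|=n}W_{\mathbf i}g_{\mathbf i}\nu$
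satisfy
$\nu_{n+1}-\nu_n=\sum_{|\mathbf i|=n}W_{\mathbf i}\Delta_{\mathbf i}$. Hence
they are finite and $\|\hat\nu_n\|_{p,t}\le\|\hat\nu_0\|_{p,t}+1$. The right
side is finite because $|\hat\nu_0|\le CT_0\hat\nu$.

\emph{The limit.} Write $M_{\mathbf i}=W_{\mathbf i}\int g_{\mathbf i}\dd\nu$,
and let $\mathbf j\succcurlyeq\mathbf i$ mean that $\mathbf j$ begins with
$\mathbf i$. Define
\[
Z_{\mathbf i}=M_{\mathbf i}
+\sum_{\mathbf j\succcurlyeq\mathbf i}W_{\mathbf j}\hat\Delta_{\mathbf j}(0)
=\lim_{n\to\infty}\sum_{\mathbf j\succcurlyeq\mathbf i,\ |\mathbf j|=n}M_{\mathbf j}.
\]
The first expression and \eqref{small} show that $Z_\emptyset>0$ and
$Z_{\mathbf i}=\sum_iZ_{\mathbf ii}$. The second shows that
$Z_{\mathbf i}\ge0$, with equality if $W_{\mathbf i}=0$. Let $\Gamma$ be the
set of infinite branches along which $W$ stays positive. By Kolmogorov's
extension theorem, there is a measure on $\Gamma$ that gives mass
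$Z_{\mathbf i}$ to the branches through $\mathbf i$.

Along a branch in $\Gamma$, the non-empty compact sets $\supp g_{\mathbf i}$
decrease to a single point, and this point lies in $V$. This defines a
continuous map $\Gamma\to V\cap\supp g_\emptyset$. Let $\lambda$ be the image
measure. For $|\mathbf i|=n\ge1$, the branches through $\mathbf i$ are mapped
into $\supp g_{\mathbf i}$, which has diameter at most $C2^{-n}$. Thus
\[
|\hat\nu_n(\xi)-\hat\lambda(\xi)|\le
\sum_{|\mathbf i|=n}|M_{\mathbf i}-Z_{\mathbf i}|+C2^{-n}|\xi|Z_\emptyset,
\]
and this tends to $0$ by \eqref{small}. Fatou's lemma gives
$\|\hat\lambda\|_{p,t}<\infty$.

Finally, suppose that $\supp\nu\subset U$. In each step, finitely many of the
open sets $\inte\{\psi_{Q_i}=1\}$ cover $\supp g\cap\supp\nu$, so $g_i\nu=0$
for all large $i$. Every word then has finitely many children. Hence $\Gamma$
is compact, and so is its image in $V$.
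\end{proof}

\section{A probabilistic lemma}\label{sec:perc}

We also need to remove a sparse random family of cubes from a measure. This is
done with a positive martingale in the sense of J.-P.~Kahane \cite{Kah}. The
Fourier decay of related random measures is studied in \cite{SS}, and by
martingale inequalities in weighted norms in \cite{LQT}.

\begin{lemma}\label{perc}
Let $2\le p\le\infty$ and $0<t<s<d$. There is an $\varepsilon\in(0,1/2)$ with
the following property. Let $\lambda$ be a compactly supported measure with
$\|\hat\lambda\|_{p,s}<\infty$, let $\mathcal U\subset\D$, and let
$(\sigma_Q)_{Q\in\mathcal U}$ be independent $\{0,1\}$-valued random variables
of mean $\varepsilon$. Then there is a random measure $\lambda^\sigma$ on
$\supp\lambda$ with $\E\lambda^\sigma=\lambda$ such that, almost surely,
$\|\widehat{\lambda^\sigma}\|_{p,t}<\infty$ and $\varphi_Q\lambda^\sigma=0$
for every $Q\in\mathcal U$ with $\sigma_Q=1$.
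\end{lemma}

\begin{proof}
As in the previous proof, \eqref{mono} and \eqref{sup} reduce the statement to
the case $p<\infty$. Let $\gamma=(s-t)/4$ and choose $\varepsilon$ so that
$(1-\varepsilon)^{-10^d}\le2^\gamma$. List the cubes $Q\in\mathcal U$ for which
$9Q$ meets $\supp\lambda$ as $Q_1,Q_2,\ldots$, in order of non-decreasing
generation, and put
\[
h_i=\frac{1-\sigma_{Q_i}\varphi_{3Q_i}}{1-\varepsilon\varphi_{3Q_i}},
\qquad H_i=h_1\cdots h_i,\qquad H_0=1.
\]
If the list is finite, the remaining $h_i$ are taken to be $1$. For every $x$,
the sequence $H_i(x)$ is a non-negative martingale.

If $Q_i\in\D_k$, then by Lemma~\ref{product} the function
$H_i-H_{i-1}=(h_i-1)H_{i-1}$ is $C2^{\gamma k}$-adapted to $Q_i$, whatever the
value of $\sigma$. Lemma~\ref{square} therefore gives the deterministic bound
\[
\Big(\sum_i\big|\widehat{H_i\lambda}-\widehat{H_{i-1}\lambda}\big|^2\Big)^{1/2}
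\le C\sum_k2^{\gamma k}T_k\hat\lambda=:G.
\]
Both $\|G\|_{p,t}$ and $G(0)$ are finite by Lemma~\ref{schur}. By Burkholder's
inequality,
\begin{equation}\label{burk}
\big(\E|\widehat{H_i\lambda}(\xi)|^p\big)^{1/p}\le|\hat\lambda(\xi)|+CG(\xi).
\end{equation}
The case $\xi=0$ shows that the martingale $\int fH_i\dd\lambda$ is bounded in
$L^p$ for every continuous $f$ on $\supp\lambda$. Using a countable dense set
of such $f$, it follows that $H_i\lambda$ almost surely converges weakly to a
measure $\lambda^\sigma$, and that $\E\lambda^\sigma=\lambda$. Fatou's lemma
and \eqref{burk} give $\E\|\widehat{\lambda^\sigma}\|_{p,t}^p<\infty$. If
$\sigma_{Q_j}=1$, then $\varphi_{Q_j}H_i=0$ for $i\ge j$, and so
$\varphi_{Q_j}\lambda^\sigma=0$. For the cubes that were not listed,
$\varphi_Q$ vanishes on $\supp\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{exact}}\label{sec:exact}

The two formulas are proved together. The one for $\dimfc^\theta$ will be
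called the compact case.

\subsection{The lower bound}
Let $(\nu,\M)$ be admissible with $\|\Phi^p_{\nu,\M}\|_{p,s}<\infty$, and let
$0<t<s<d$. The sets
\[
J_k=\{n;\ 3\sqrt d\,2^{-k}\le n^{-\alpha}<6\sqrt d\,2^{-k}\}
\]
are disjoint, and there are $c>0$ and $k_0$ such that
$\#J_k\ge c2^{k/\alpha}$ for $k\ge k_0$. Cubes of generation less than $k_0$
may be deleted from $\M$. For $Q\in\M\cap\D_k$, put
\[
Y_Q=\frac{\#\{n\in J_k;\ \omega_n\in3Q\}}{\#J_k\,\mu(3Q)}.
\]
This variable is bounded and has mean $1$. The sum
$\sum_{Q\in\M\cap\D_k}Y_Qa_Q$ equals $\sum_{n\in J_k}X_n$, where the variables
\[
X_n=\sum_{Q\in\M\cap\D_k}\frac{a_Q\chi_{3Q}(\omega_n)}{\#J_k\,\mu(3Q)}
\]
are independent. At most $4^d$ terms of $X_n$ are non-zero, so for every
$q\in[2,\infty)$,
\[
\sum_{n\in J_k}\E|X_n|^q\le C\sum_Q|a_Q|^q\big(\#J_k\,\mu(3Q)\big)^{1-q}
\le C\sum_Qw_Q\Big|\frac{a_Q}{w_Q}\Big|^q.
\]
By Rosenthal's inequality, \eqref{moment} holds with $v=w$.

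Apply Lemma~\ref{tree} with $\psi=\varphi$. The measure $\nu$ is concentrated
on $U$, and $\supp\nu\subset U$ if the pair is strongly admissible. If
$Q\in\D_k$ and $Y_Q>0$, then $3Q\subset\overline B(\omega_n,n^{-\alpha})$ for
some $n\in J_k$. Since the sets $J_k$ are disjoint, $V\subset E_\alpha(\omega)$.
Hence $\dimf^\theta E_\alpha\ge t$ almost surely, and
$\dimfc^\theta E_\alpha\ge t$ almost surely if the pair is strongly admissible.

\subsection{The upper bound}
We shall average measures that live on $E_\alpha(\omega)$ over $\omega$. Before
this, they are modified so that they charge a cube from a fixed family $\M$
only when a ball has fallen near that cube.

Let $0<t<s<d$. Let $\Omega_1$ be the set of $\omega$ for which some non-zero
measure $\lambda$ with $\|\hat\lambda\|_{p,s}<\infty$ is concentrated on
$E_\alpha(\omega)$, or in the compact case has its support in
$E_\alpha(\omega)$. Assume that $\Omega_1$ is not a null set. It suffices to
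find an admissible pair, strongly admissible in the compact case, with
$\|\Phi^p_{\nu,\M}\|_{p,t}<\infty$.

Say that $Q\in\D_k$ is \emph{hit} if $\omega_n\in3Q$ for some
$n\le2^{(k+1)/\alpha}$, and let $\HH(\omega)$ be the family of hit cubes. Then
\begin{equation}\label{hit}
\PP_\mu(Q\in\HH)\le2^{1/\alpha}w_Q.
\end{equation}
If $x\in\overline B(\omega_n,n^{-\alpha})$ and
$2^{-k-1}<n^{-\alpha}\le2^{-k}$, then the cube in $\D_k$ that contains $x$ is
hit. Thus $E_\alpha(\omega)\subset\limsup\HH(\omega)$.

\emph{Choosing the cubes.} Fix $t<t_1<t_2<s$, and take $\varepsilon$ from
Lemma~\ref{perc} for the exponents $t_1<t_2$. Let $(\sigma_Q)_{Q\in\D}$ be
independent $\{0,1\}$-valued variables of mean $\varepsilon$, independent of
$\omega$. Let $L^\sigma_{j,k}$ be the union of the cubes $2Q$ such that
$\sigma_Q=1$ and $Q$ has generation in $[j,k]$. This is a closed set. Call a
probability measure $\lambda$ \emph{good} for $(\omega,\sigma)$ if
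\begin{enumerate}[label=\alph*)]
\item $\|\hat\lambda\|_{p,t_1}<\infty$,
\item $\varphi_Q\lambda=0$ whenever $\sigma_Q=1$ and $Q\notin\HH(\omega)$, and
\item $\lambda(\bigcup_kL^\sigma_{j,k})=1$ for every $j$. In the compact case
we require that for every $j$ there is a $k$ with $\lambda(L^\sigma_{j,k})=1$.
\end{enumerate}
With the weak topology on probability measures, these are Borel conditions on
$(\omega,\sigma,\lambda)$. Hence the set $\mathcal G$ of pairs
$(\omega,\sigma)$ that have a good measure is analytic.

Fix $\omega\in\Omega_1$ and a measure $\lambda$ as in the definition of
$\Omega_1$. Let $\psi\colon\R^d\to[0,1]$ be smooth, equal to $1$ near the
closure of $Q_0$ and supported in $\inte2Q_0$. Apply Lemma~\ref{tree} to
$\lambda$ and the family $\HH(\omega)$, with $v_Q=1$ and
$Y_Q=\sigma_Q/\varepsilon$. Here \eqref{moment} is Rosenthal's inequality, and
$E_\alpha(\omega)\subset U$. Moreover
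$\Phi\le|\hat\lambda|+C\sum_kT_k\hat\lambda$ by Lemma~\ref{square}, so
$\|\Phi\|_{p,s'}<\infty$ for $t_2<s'<s$ by Lemma~\ref{schur}. Thus for almost
every $(\sigma_Q)_{Q\in\HH(\omega)}$ there is a non-zero, compactly supported
measure $\lambda_1$ with $\|\hat\lambda_1\|_{p,t_2}<\infty$ that is
concentrated on
\[
V'=\limsup_{Q\in\HH(\omega),\ \sigma_Q=1}\inte2Q.
\]
In the compact case, $\supp\lambda_1\subset V'$.

The variables $\sigma_Q$ with $Q\notin\HH(\omega)$ have not been used. Keeping
the others fixed, apply Lemma~\ref{perc} to $\lambda_1$ with
$\mathcal U=\D\setminus\HH(\omega)$. Since $\E\lambda_1^\sigma=\lambda_1$, the
measure $\lambda_1^\sigma$ is almost surely concentrated on $V'$, and it is
non-zero with positive probability. After normalisation it is then good. In the
compact case, c) follows by covering $\supp\lambda_1$ with finitely many of the
open cubes of generation at least $j$ that appear in $V'$.

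By Fubini's theorem, the section of $\mathcal G$ at each $\omega\in\Omega_1$
has positive probability. Hence $\mathcal G$ is not a null set, and we can fix
$\sigma$ such that $\{\omega;\ (\omega,\sigma)\in\mathcal G\}$ has positive
probability. Put
\[
\M=\{Q\in\D;\ \sigma_Q=1\text{ and }w_Q>0\}.
\]

\emph{Averaging.} By the Jankov--von Neumann theorem, good measures
$\lambda_\omega$ can be chosen measurably for $\omega$ in a set $\Omega_0$ of
positive probability. Shrink $\Omega_0$ so that $\|\hat\lambda_\omega\|_{p,t_1}$
is bounded on it. In the compact case, remove for each $j\ge1$ a further set of
probability less than $2^{-j-1}\PP_\mu(\Omega_0)$, so that c) holds with $k=k_j$
independent of $\omega$. Set $\lambda_\omega=0$ outside the remaining set, and
let
\[
\nu=\int\lambda_\omega\dd\PP_\mu(\omega).
\]
Then $\nu$ is non-zero and concentrated on $\bigcup_kL^\sigma_{j,k}$ for every
$j$. In the compact case, $\supp\nu\subset L^\sigma_{j,k_j}$. If $\sigma_Q=1$
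and $w_Q=0$, then $\varphi_Q\nu=0$ by b) and \eqref{hit}, so $2Q$ is disjoint
from $\supp\nu$. It follows that $(\nu,\M)$ is admissible, and strongly
admissible in the compact case.

Let $R_\omega=|\hat\lambda_\omega|+\sum_kS_k\lambda_\omega$. By \eqref{Sk}, the
norms $\|R_\omega\|_{p,t}$ are bounded uniformly in $\omega$. For $Q\in\M$,
property b) gives
\[
\widehat{\varphi_Q\nu}=\E\big(\chi_{\{Q\in\HH\}}\,\widehat{\varphi_Q\lambda_\omega}\big).
\]
By H\"older's inequality and \eqref{hit}, for $2\le q<\infty$,
\[
\sum_{Q\in\M}w_Q\Big|\frac{\widehat{\varphi_Q\nu}}{w_Q}\Big|^q
\le C\,\E\sum_{Q\in\M}|\widehat{\varphi_Q\lambda_\omega}|^q\le C\,\E R_\omega^q,
\]
and likewise $|\widehat{\varphi_Q\nu}|/w_Q\le C\sup_\omega R_\omega$. Also
$|\hat\nu|\le\E R_\omega$. Hence $\Phi^p_{\nu,\M}\le C(\E R_\omega^p)^{1/p}$ if
$p<\infty$, and $\Phi^\infty_{\nu,\M}\le C\sup_\omega R_\omega$. In both cases
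$\|\Phi^p_{\nu,\M}\|_{p,t}<\infty$. This proves Theorem~\ref{exact}.\qed

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{hull}}\label{sec:main}

\begin{lemma}\label{transfer}
Let $\nu$ be a non-zero measure, let $0<\tau\le1$ and put
\[
\M=\{Q\in\D;\ \nu(3Q)>0\text{ and }w_Q\ge\nu(3Q)^{1-\tau}\}.
\]
If $(\nu,\M)$ is admissible, then
$f_\mu^{\tau\theta}(\alpha)\ge\tau\dimf^\theta\nu$ for every $\theta\in[0,1]$.
If it is strongly admissible, then the same bound holds almost surely for
$\dimfc^{\tau\theta}E_\alpha$.
\end{lemma}

\begin{proof}
Let $p=2/\theta$ and $0<t<\dimf^\theta\nu$. For $Q\in\M$, the function
$a_Q=|\widehat{\varphi_Q\nu}|$ is at most $\nu(3Q)$, and so
\[
\frac{a_Q}{w_Q}\le a_Q^\tau
\qquad\text{and}\qquad
\frac{a_Q^2}{w_Q}\le a_Q^{2\tau}\nu(3Q)^{1-\tau}.
\]
The first inequality gives $a_Q/w_Q\le(S_k\nu)^\tau$ for $Q\in\M\cap\D_k$. The
second and H\"older's inequality give
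\[
\sum_{Q\in\M\cap\D_k}\frac{a_Q^2}{w_Q}
\le(S_k\nu)^{2\tau}\Big(\sum_{Q\in\D_k}\nu(3Q)\Big)^{1-\tau}
\le C(S_k\nu)^{2\tau}.
\]
By \eqref{mono} and the boundedness of $\hat\nu$, it follows that
\[
\Phi^{p/\tau}_{\nu,\M}\le2\Phi^\infty_{\nu,\M}
\le C|\hat\nu|^\tau+C\sum_k(S_k\nu)^\tau.
\]
Now $\||F|^\tau\|_{p/\tau,\tau t}=\|F\|_{p,t}^\tau$ for every $F$, and
$\|S_k\nu\|_{p,t}$ decays exponentially by \eqref{Sk}. Hence
$\|\Phi^{p/\tau}_{\nu,\M}\|_{p/\tau,\tau t}<\infty$, and Theorem~\ref{exact}
applies.
\end{proof}

If $x\in Q$ then $B(x,\ell(Q))\subset3Q$. Therefore
\begin{equation}\label{often}
\ld(x)<a\quad\Longrightarrow\quad
\mu(3Q)\ge\ell(Q)^a\text{ for infinitely many dyadic }Q\ni x.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with ii). Let $a>u$ and $\tau'=1/(\alpha a)<\tau$. Suppose that
$x\in\supp\nu$ and $\ld(x)\le u$, which is the case for $\nu$-a.e.\ $x$. The
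cubes given by \eqref{often} satisfy
\[
w_Q=\mu(3Q)\ell(Q)^{-a\tau'}\ge\mu(3Q)^{1-\tau'}\ge\nu(3Q)^{1-\tau'}>0.
\]
Thus Lemma~\ref{transfer} applies with $\tau'$, and the pair is strongly
admissible if $\ld\le u$ on $\supp\nu$. It gives
\[
f_\mu^{\tau\theta}(\alpha)\ge f_\mu^{\tau'\theta}(\alpha)\ge\tau'\dimf^\theta\nu,
\]
and both versions of ii) follow as $a\to u$.

Next, let $0<s<u$. There are a constant $c$ and a compact set $A$ with
$\mu(A)>0$ such that $\ld(x)\le u$ and $\mu(B(x,r))\le cr^s$ for all $x\in A$
and $r>0$. The measure $\nu=\mu|_A$ has $I_t(\nu)<\infty$ for $t<s$, so
$\dimf^1\nu\ge s$. By ii) with $\theta=1$, almost surely
$\dimfc^\tau E_\alpha\ge\tau s$. Let $s\to u$. For $\theta\ge\tau$ this gives
\[
1/\alpha\le\dimfc^\theta E_\alpha\le\dimf^\theta E_\alpha
\le\dimh E_\alpha\le1/\alpha,
\]
where the last inequality holds since $\sum n^{-\alpha t}<\infty$ for
$t>1/\alpha$.
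\end{proof}

\begin{proof}[Proof of Corollary~\ref{hull}]
Let $a>s\ge1/\alpha$, and let $\nu\ne0$ be concentrated on $\{\ld\le s\}$. It
suffices to show that $f_\mu^\theta(\alpha)\ge t-(a-1/\alpha)$ whenever
$a-1/\alpha<t<\dimf^\theta\nu$. Define $\tau\in(0,1)$ by
$(1-\tau)t=a-1/\alpha$. Since $I_{t'}(\nu)<\infty$ for some $t'>t$, for
$\nu$-a.e.\ $x$ we have $0<\nu(3Q)\le\ell(Q)^t$ for all small dyadic $Q\ni x$.
By \eqref{often}, infinitely many of these cubes satisfy
\[
w_Q\ge\ell(Q)^{a-1/\alpha}\ge\nu(3Q)^{1-\tau}.
\]
Lemma~\ref{transfer} now gives
$f_\mu^\theta(\alpha)\ge f_\mu^{\tau\theta}(\alpha)\ge\tau t=t-(a-1/\alpha)$.
\end{proof}

\section{Proofs to Example~\ref{example}}\label{sec:example}

\subsection{The measure}
We modify the random digit construction of Salem sets, as in \cite{LP}, by
letting each prescribed digit depend only on a short initial block of digits.

For $j\ge0$, let $a_j=j^2$ and choose integers $l_j$ with
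$\sqrt j\le l_j\le2j+1$ and $l_j/(2j+1)\to1-u$. Put $b_j=a_{j+1}-l_j$, so that
$b_j\ge a_j$. Call a position $n\ge1$ \emph{bound} if $b_j<n\le a_{j+1}$ for
some $j$, and \emph{free} otherwise. There are $un+o(n)$ free positions up to
$n$.

Let $\pi(n)=\lfloor sn/u\rfloor<n$, and for each bound $n$ take a function
$\zeta_n\colon\{0,1\}^{\pi(n)}\to\{0,1\}$. Let $K$ be the compact set of all
numbers $\sum x_n2^{-n}$ with $x_n\in\{0,1\}$ and
\[
x_n=\zeta_n(x_1,\ldots,x_{\pi(n)})\qquad\text{for every bound }n.
\]
Let $\mu$ be the measure on $K$ under which the free digits are independent
fair bits. An interval in $\D_n$ has measure $0$ or $2^{-un+o(n)}$, uniformly.
Hence $\mu$ has local dimension $u$ at every point of $K=\supp\mu$, and
$\dimf^1\mu\ge u$.

We claim that the $\zeta_n$ can be chosen so that $\dimf^0\mu\ge s$. Assume
that $s>0$, and let all values of all $\zeta_n$ be independent fair bits. Let
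$\mu_n$ spread the mass $\mu(I)$ uniformly over each $I\in\D_n$. If $n$ is
free, then $\mu_n=\mu_{n-1}$. If $n$ is bound, then
\[
\mu_n-\mu_{n-1}=\sum_{I\in\D_{\pi(n)}}\pm(-1)^{x_n}\mu_{n-1}|_I,
\]
where the signs are fair, and independent of each other and of $\mu_{n-1}$.
The term indexed by $I$ is a combination of Haar functions, so its Fourier
transform is at most $C\mu(I)\min(2^{-n}|\xi|,2^n/|\xi|)$ in modulus. Moreover
$\sum_I\mu(I)^2\le2^{-sn+o(n)}$. For $0<s'<s$ and $2\le q<\infty$, Burkholder's
inequality gives
\[
\big(\E|\hat\mu(\xi)|^q\big)^{1/q}\le|\hat\mu_0(\xi)|
+C\sum_n2^{-s'n/2}\min\Big(\frac{|\xi|}{2^n},\frac{2^n}{|\xi|}\Big)
\le C\br\xi^{-s'/2}.
\]
Thus almost surely $\|\hat\mu\|_{q,t}<\infty$ for all integers $q\ge2$ and all
$t<s$, and the claim follows from \eqref{sup}. Fix such functions $\zeta_n$.

If $\theta>0$, $p=2/\theta$ and $t=(1-\theta)s'+\theta u'$, then
$\|\hat\mu\|_{p,t}^p\le\|\hat\mu\|_{\infty,s'}^{p-2}\|\hat\mu\|_{2,u'}^2$.
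Taking $s'<s$ and $u'<u$ shows that
\begin{equation}\label{exlow}
\dimf^\theta\mu\ge s+\theta(u-s)\qquad(0\le\theta\le1).
\end{equation}

\subsection{The upper bound}
It will be shown that
\begin{equation}\label{exup}
f_\mu^\theta(\alpha)\le\frac{s}{\alpha u}+\theta(u-s).
\end{equation}
Together with \eqref{exlow} and Theorem~\ref{main}, this gives the stated value
of $f_\mu^\theta(\alpha)$. The case $1/\alpha=u$ of Theorem~\ref{main}\,ii)
then shows that \eqref{exlow} is an equality.

Almost surely $E_\alpha\subset K$. Let $\lambda$ be a probability measure
concentrated on $E_\alpha$ with $\|\hat\lambda\|_{p,t}<\infty$, where
$p=2/\theta$ and $0<t<1$. Then $\lambda$ has no atoms, so dyadic rationals may
be ignored. Fix $\gamma\in(s/u,1)$. For large $j$, put
$J=\lceil j/\sqrt\gamma\,\rceil$, $k=a_j$ and $n=a_J$. Then $k/n\to\gamma$ and
$\pi(n)\le k$. If $x,y\in K$ lie in the same interval of $\D_k$, their digits
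therefore agree at all bound positions up to $n$, and so
\begin{equation}\label{resonance}
\operatorname{dist}\big(2^{b_i}(x-y),\mathbf Z\big)\le2^{-l_i}\qquad(i<J).
\end{equation}

Let $M_i=\lceil2^{l_i}/(12J)\rceil$, and consider the random frequency
\[
\Xi=\eta+\sum_{i=j}^{J-1}m_i2^{b_i},
\]
where $\eta$ is uniform on $[0,2^k/12]$, $m_i$ is uniform on
$\{0,\ldots,M_i-1\}$, and these variables are independent. Let $\rho$ be the
law of the difference of two independent copies of $\Xi$. Then $\hat\rho\ge0$.
For $x$ and $y$ as in \eqref{resonance}, the product $\Xi\cdot(x-y)$ is always
within $1/6$ of an integer, and hence $\hat\rho(x-y)\ge1/4$. With
$A=\sum_{Q\in\D_k}\lambda(Q)^2$, this gives
\begin{equation}\label{posdef}
\int(S_k\lambda)^2\dd\rho=\sum_{Q\in\D_k}
\iint\hat\rho(x-y)\varphi_Q(x)\varphi_Q(y)\dd\lambda(x)\dd\lambda(y)\ge\frac A4.
\end{equation}

By induction, $\eta+\sum_{i'<i}m_{i'}2^{b_{i'}}<2^{a_i}\le2^{b_i}$ for
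$j\le i\le J$. So $\Xi<2^n$, and $\Xi$ determines $\eta$ and the $m_i$. The
density of $\Xi$, and thus that of $\rho$, is at most
\[
12\cdot2^{-k}\prod_{i=j}^{J-1}M_i^{-1}\le2^{u(n-k)-n+o(n)}.
\]
Let $R=\{\xi;\ 2^{b_{J-1}}\le|\xi|\le2^n\}$. The difference of the two copies
of $\Xi$ lies in $R$ if the two values of $m_{J-1}$ differ by at least $2$.
Hence $\rho(\R\setminus R)\le3/M_{J-1}$, which tends to $0$. Since
$(S_k\lambda)^2\le\sum_Q\lambda(3Q)^2\le9A$, the complement of $R$ contributes
at most $A/8$ to \eqref{posdef} when $j$ is large. On $R$ we have
$\br\xi=2^{n+o(n)}$, and $\|S_k\lambda\|_{p,t}\le C$ by \eqref{Sk}. Therefore
\[
\frac A8\le\int_R(S_k\lambda)^2\dd\rho
\le\|\chi_RS_k\lambda\|_{L^p(\rho)}^2\le2^{\theta u(n-k)-tn+o(n)}.
\]

Let $B_j$ be the union of those balls in the definition of $E_\alpha$ whose
radii lie in $(2^{-a_{j+1}},2^{-a_j}]$. There are at most $2^{k/\alpha+o(n)}$
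such balls, and each meets at most three intervals of $\D_k$. By the
Cauchy--Schwarz inequality,
\[
\lambda(B_j)^2\le2^{k/\alpha+o(n)}A
\le2^{(\gamma/\alpha+\theta u(1-\gamma)-t+o(1))n}.
\]
As $\lambda$ is concentrated on $\limsup B_j$, the series $\sum_j\lambda(B_j)$
diverges. This forces $t\le\gamma/\alpha+\theta u(1-\gamma)$, and letting
$\gamma\to s/u$ proves \eqref{exup}.\qed

\end{document}
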